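\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{defns}[equation]{Definitions}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the Linnell--Morris theorem]
{A short proof that amenable groups with a locally invariant order are locally indicable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Linnell and Morris that an amenable group with a locally invariant partial order is left-orderable and locally indicable. The order provides functions on the group that first rise and then fall along each coset of each cyclic subgroup. Averaging the absolute values of their increments over F{\o}lner sets gives a nonzero homogeneous length function, and a second average gives a nonzero homomorphism to~$\R$. Morris's theorem on left-orderable amenable groups is obtained as a special case.
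\end{abstract}


\maketitle

\section{Introduction}

This note gives a short, direct proof of the following theorem of P.\,Linnell and D.\,W.\,Morris. (The terminology is recalled in Section~\ref{DefnsSect}.)

\begin{thm}[{\cite[Thm.~1.1]{LM}}] \label{Main}
If $G$ is an amenable group that has a locally invariant partial order, then $G$ is locally indicable and left-orderable.
\end{thm}

The proof in~\cite{LM} puts an invariant probability measure on a compact space of orders, finds a recurrent order by the Poincar\'e Recurrence Theorem, and extracts a left-invariant order from it. Local indicability then comes from Morris's theorem that left-orderable amenable groups are locally indicable~\cite{Morris}. That theorem uses recurrence again, followed by Conrad's structure theory~\cite{Conrad}, or by an analysis of convex subgroups and Archimedean orders. A.\,Navas \cite[\S2.2.6]{Navas} and B.\,Deroin~\cite{Deroin} have given other proofs of Morris's theorem, both of which begin with a left-invariant order. For virtually abelian groups, S.\,Kionke and J.\,Raimbault \cite[\S3.2]{KR} have given a geometric proof of Theorem~\ref{Main}.

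We go directly from the given order to a homomorphism. Suppose $G$ is finitely generated, and let $f(x)$ be the distance in the Cayley graph from~$x$ to a set of the form $\{\, u \mid u \succ a \,\}$. The key observation is that every sequence
	$$ f(x), \ f(xg), \ f(xg^2), \ \ldots, \ f(xg^N) $$
first rises and then falls. A single change of direction is invisible to an invariant average, so the average $\ell(g)$ of $|f(xg) - f(x)|$ satisfies $\ell(g^k) = k\,\ell(g)$. An explicit formula then turns $\ell$ into a homomorphism to~$\R$.

No recurrence, measure theory, actions on the line, or structure theory of ordered groups is needed. We take for granted only F{\o}lner's criterion, the amenability of subgroups of amenable groups, and basic facts about ultrafilters, compactness, and abelian groups.

\begin{rems} \
	\begin{enumerate} \itemsep=\smallskipamount
	\item The new step is the construction of~$\ell$. Of the earlier arguments, Deroin's is the nearest in spirit. It normalizes an action on~$\R$ so that each element has bounded displacement and each point is moved a definite distance by some generator. The first two conclusions of Lemma~\ref{Distance} are analogues of these conditions.
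	\item The passage from $\ell$ to a homomorphism is known, and so is the passage from local indicability to left-orderability. Both take only a few lines, so we include their proofs, with references to their sources.
	\item Recurrent orders are also used in \cite[Thm.~1.2]{LM} to prove a separate result on locally nilpotent subgroups. We do not consider that result here.
	\end{enumerate}
\end{rems}

The paper is organized as follows. Section~\ref{PrelimSect} fixes the definitions and the method of averaging. Section~\ref{LengthSect} constructs~$\ell$. Section~\ref{PfSect} deduces Theorem~\ref{Main}.

\section{Preliminaries} \label{PrelimSect}

\subsection{Orders and length functions} \label{DefnsSect}

\begin{defns}
Let $G$ be a group, with identity element~$e$.
	\begin{itemize} \itemsep=\smallskipamount
	\item Partial orders are strict, so they are transitive and irreflexive.
	\item A partial order $\prec$ on~$G$ is \emph{locally invariant} \cite{Chiswell} if $x \prec xg$ or $x \prec xg^{-1}$ whenever $x, g \in G$ and $g \neq e$.
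	\item $G$ is \emph{left-orderable} if it has a total order that is preserved by all left translations. (Such an order is locally invariant.)
	\item $G$ is \emph{locally indicable} if each of its nontrivial, finitely generated subgroups has a homomorphism onto~$\Z$.
	\end{itemize}
\end{defns}

\begin{defn}[{cf.\ \cite{Polymath}}]
A \emph{length function} on~$G$ is a function $\ell \colon G \to [0,\infty)$, such that, for all $g,h \in G$,
	$$ \ell(e) = 0, \qquad \ell(g^{-1}) = \ell(g), \qquad \ell(gh) \le \ell(g) + \ell(h) . $$
(It is allowed to vanish at nonidentity elements.) It is \emph{homogeneous} if $\ell(g^k) = k \, \ell(g)$ for all $g \in G$ and $k \in \Z^+$.
\end{defn}

\subsection{Averaging over F{\o}lner sets}

Every subgroup of an amenable group is amenable \cite[Prop.~13.3]{Pier}. Also, by F{\o}lner's criterion~\cite{Folner}, a finitely generated, amenable group~$G$ has a sequence of nonempty, finite subsets~$F_n$, such that
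	\begin{equation} \label{FolnerEq}
	\lim_{n \to \infty} \frac{\#(F_n g \mathbin{\triangle} F_n)}{\# F_n} = 0
	\quad \text{for every $g \in G$.}
	\end{equation}

\begin{notation} \label{Mean}
Fix such a sequence, and a nonprincipal ultrafilter~$\omega$ on~$\N$. For any uniformly bounded sequence of functions $u_n \colon G \to \R$, let
	$$ M \bigl[ u_n(x) \bigr] = \lim_{n \to \omega} \frac{1}{\# F_n} \sum_{x \in F_n} u_n(x) . $$
(Thus, $n$ and~$x$ are dummy variables on the left-hand side.) The functional~$M$ is linear, and if $c \le u_n(x) \le d$ for all~$n$ and all $x \in F_n$, then $c \le M[u_n(x)] \le d$. By~\eqref{FolnerEq}, it is also \emph{invariant}:
	$$ M \bigl[ u_n(xg) \bigr] = M \bigl[ u_n(x) \bigr] \quad \text{for every $g \in G$.} $$
\end{notation}

\section{From an order to a homogeneous length function} \label{LengthSect}

The order is used only in the following lemma. As in the proof of \cite[Prop.~4.1]{LM}, we use the fact that once a locally invariant order increases along a coset of a cyclic subgroup, it continues to increase.

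\begin{lem} \label{Distance}
Let
	\begin{itemize} \itemsep=\smallskipamount
	\item $G$ be a nontrivial group with a locally invariant partial order~$\prec$,
	\item $S = S^{-1}$ be a finite generating set of~$G$, with word length $\|\cdot\|$, and
	\item $F$ be a nonempty, finite subset of~$G$.
	\end{itemize}
Then there is a function $f \colon G \to \Z$, such that, for all $x, g \in G$:
	\begin{enumerate} \itemsep=\smallskipamount
	\item \label{Distance-Lip}
	$|f(xg) - f(x)| \le \|g\|$,
	\item \label{Distance-step}
	if $x \in F$, then $f(xs) = f(x) - 1$ for some $s \in S$, and
	\item \label{Distance-peak}
	$f(xg^j) \ge \min \{ f(xg^i), f(xg^k) \}$ for all integers $i \le j \le k$.
	\end{enumerate}
\end{lem}

\begin{proof}
Choose a maximal element~$a$ of~$F$, and let $U = \{\, u \in G \mid u \succ a \,\}$. This set is disjoint from~$F$, and it is nonempty by local invariance. Let
	$$ f(x) = \min \{\, \|w\| : xw \in U \,\} $$
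be the distance from $x$ to~$U$. Then (\ref{Distance-Lip}) is the triangle inequality. For~(\ref{Distance-step}), let $s$ be the first letter of a shortest word~$w$ with $xw \in U$.

For~(\ref{Distance-peak}), we may assume $g \neq e$. Choose $w$, such that $u = xg^jw$ is in~$U$ and $\|w\| = f(xg^j)$, and let $h = w^{-1} g w$. By local invariance, either $u \prec uh$ or $u \prec uh^{-1}$. In the first case, we cannot have $uh \prec u$, so local invariance at~$uh$ gives $uh \prec uh^2$. By induction,
	$$ a \prec u \prec uh \prec uh^2 \prec \cdots . $$
Hence $xg^kw = uh^{k-j} \in U$, so $f(xg^k) \le \|w\|$. In the second case, the same argument gives $xg^iw = uh^{i-j} \in U$, so $f(xg^i) \le \|w\|$.
\end{proof}

\begin{prop} \label{Length}
If $G$ is a nontrivial, finitely generated, amenable group with a locally invariant partial order, then $G$ has a homogeneous length function that is not identically zero.
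\end{prop}

\begin{proof}
Fix a finite generating set $S = S^{-1}$. Apply Lemma~\ref{Distance} to each F{\o}lner set~$F_n$ to obtain a function~$f_n$. By Lemma~\ref{Distance}(\ref{Distance-Lip}), we may define
	$$ \ell(g) = M \bigl[ \, |f_n(xg) - f_n(x)| \, \bigr] . $$
The triangle inequality and the invariance of~$M$ show that $\ell$ is a length function. It is nonzero, because Lemma~\ref{Distance}(\ref{Distance-step}) gives $\sum_{s \in S} \ell(s) \ge 1$.

To prove homogeneity, let $g \in G$ and $k, N \in \Z^+$. By Lemma~\ref{Distance}(\ref{Distance-peak}), the sequence $t_i = f_n(xg^i)$, for $0 \le i \le N$, is nondecreasing up to a largest term and nonincreasing after it. Therefore
	$$ \sum_{i=0}^{N-1} |t_{i+1} - t_i| = 2 \max_{0 \le i \le N} t_i - t_0 - t_N . $$
By invariance, each summand on the left has average~$\ell(g)$, so
	$$ N \ell(g) = M \Bigl[ \, 2 \max_{0 \le i \le N} f_n(xg^i) - f_n(x) - f_n(xg^N) \Bigr] . $$
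Apply this formula with $(g, kN)$ and with $(g^k, N)$ in the place of $(g,N)$, and subtract. The endpoint terms cancel, leaving
	$$ N \bigl( k \, \ell(g) - \ell(g^k) \bigr)
	= 2 \, M \Bigl[ \, \max_{0 \le i \le kN} f_n(xg^i) - \max_{0 \le j \le N} f_n(xg^{kj}) \Bigr] . $$
Each exponent~$i$ is within~$k$ of one of the exponents~$kj$, so Lemma~\ref{Distance}(\ref{Distance-Lip}) shows that the right-hand side lies between $0$ and $2k\|g\|$. Since $N$ is arbitrary, we conclude that $\ell(g^k) = k \, \ell(g)$.
\end{proof}

\section{Proof of Theorem~\ref{Main}} \label{PfSect}

The next lemma is known. Results of this kind for amenable groups go back at least to Z.\,Gajda and Z.\,Kominek~\cite{GK}, and, by \cite[Thm.~1.2]{Polymath} and the Hahn--Banach Theorem, it even holds for arbitrary groups. We need none of these results. The proof below combines three familiar devices: the power trick for conjugation invariance \cite[\S2]{Polymath}, a Busemann function (cf.\ \cite[proof of Thm.~1.1]{Kedra}), and the averaging of bounded increments.

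\begin{lem} \label{Hom}
If
	\begin{itemize} \itemsep=\smallskipamount
	\item $G$ is a finitely generated, amenable group,
	\item $\ell$ is a homogeneous length function on~$G$, and
	\item $s \in G$,
	\end{itemize}
then there is a homomorphism $\varphi \colon G \to \R$ with $\varphi(s) = \ell(s)$.
\end{lem}

\begin{proof}
For $x,g \in G$ and every $k \in \Z^+$, we have
	$$ k \, \ell(xgx^{-1}) = \ell(xg^kx^{-1}) \le k \, \ell(g) + 2 \ell(x) , $$
so $\ell(xgx^{-1}) \le \ell(g)$. Now let
	$$ b(x) = \lim_{k \to \infty} \bigl( \ell(xs^k) - k \, \ell(s) \bigr) . $$
The limit exists, because the sequence is nonincreasing and, since $k \, \ell(s) = \ell(s^k)$, is bounded below by $-\ell(x)$. Shifting the index gives $b(xs) - b(x) = \ell(s)$. Also, since $xgs^k = (xgx^{-1})(xs^k)$, we have
	$$ |b(xg) - b(x)| \le \ell(xgx^{-1}) \le \ell(g) . $$
We may therefore define $\varphi(g) = M \bigl[ b(xg) - b(x) \bigr]$. Then $\varphi(s) = \ell(s)$, and the invariance of~$M$ gives
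	\[ \varphi(gh) = M \bigl[ b(xg) - b(x) \bigr] + M \bigl[ b(xgh) - b(xg) \bigr] = \varphi(g) + \varphi(h) . \qedhere \]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Main}]
Let $H$ be a nontrivial, finitely generated subgroup of~$G$. Then $H$ is amenable, and the restriction of the order to~$H$ is locally invariant. Proposition~\ref{Length} and Lemma~\ref{Hom} provide a nonzero homomorphism $H \to \R$. Its image is a nontrivial, finitely generated, torsion-free abelian group, and therefore maps onto~$\Z$. So $G$ is locally indicable.

Left-orderability follows by the classical argument of R.\,G.\,Burns and V.\,W.\,D.\,Hale~\cite{BH}, which we recall. For a finite subset~$A$ of $G \smallsetminus \{e\}$, let
	$$ K_A = \{\, P \subseteq G \mid PP \subseteq P, \ e \notin P, \ A \subseteq P \cup P^{-1} \,\} . $$
We construct $P_A \in K_A$ with $P_A \subseteq \langle A \rangle$ by induction on~$\#A$, starting with $P_\emptyset = \emptyset$. If $A \neq \emptyset$, choose a nonzero homomorphism $\varphi \colon \langle A \rangle \to \Z$. Then $B = A \cap \ker \varphi$ is smaller than~$A$, and, since $P_B \subseteq \ker \varphi$, we may take
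	$$ P_A = P_B \cup \{\, x \in \langle A \rangle \mid \varphi(x) > 0 \,\} . $$
Thus, each $K_A$ is a nonempty, closed subset of the compact space $\{0,1\}^G$. Since $K_A \cap K_{A'} = K_{A \cup A'}$, some~$P$ belongs to every~$K_A$. Declaring that $x < y$ when $x^{-1}y \in P$ defines a left-invariant total order on~$G$.
\end{proof}

\begin{rem}
The proof also yields a criterion that does not mention orders. Call a subset~$C$ of~$G$ \emph{line-convex} if $\{\, i \in \Z \mid xg^i \in C \,\}$ is a (possibly empty) interval of~$\Z$, for all $x,g \in G$. Then a finitely generated, amenable group maps onto~$\Z$ if and only if each of its finite subsets lies in a proper, line-convex subset.

Indeed, if $C$ is a proper, line-convex subset that contains~$F$, then the proof of Lemma~\ref{Distance} applies with $U = G \smallsetminus C$, because $u \in U$ implies that $uh^{i-j}$ or $uh^{k-j}$ is in~$U$. Conversely, if $\varphi$ maps $G$ onto~$\Z$, then the sets $\{\, x \mid \varphi(x) \le c \,\}$ are proper and line-convex, and every finite set lies in one of them.
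\end{rem}

\end{document}
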